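\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{{\sf k}}
\newcommand{\ot}{\otimes}
\newcommand{\B}{{\mathcal B}}
\newcommand{\A}{{\mathcal A}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cibils, Lauve, and Witherspoon that
describes, by generators, relations, and a basis, the Nichols algebra of a
two-dimensional unipotent Jordan block in characteristic $p$.
One argument covers all primes, and it requires no coproduct calculations.
The dimensions $p^2$ (for odd $p$) and $16$ (for $p=2$) both arise as $q^2$,
where $q$ is the least positive integer such that $p$ divides $q$ and $\binom q2$.
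\end{abstract}

\title[Divided powers]{Divided powers and the restricted Jordan plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

Nichols algebras originate in \cite{Ni} and are now basic ingredients in the
classification of pointed Hopf algebras.
Cibils, Lauve, and Witherspoon \cite{CLW} discovered that in characteristic $p$ the
Nichols algebra of a two-dimensional unipotent Jordan block is finite dimensional.
They found defining relations and a basis, which has $p^2$ elements if $p$ is odd
and $16$ if $p=2$.
This algebra has since been named the restricted Jordan plane.
In this paper we prove their result in full, for all primes at once, from two
elementary lemmas on products of paths.

The original proof treats the two cases separately.
In each, it finds the relations, shows that they generate a Hopf ideal, and rules out
skew-primitive elements of higher degree in the quotient.
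For odd $p$ this takes closed formulas for reordering powers and for their
coproducts, and for $p=2$ it takes a calculation of coproducts degree by degree.
Nguyen and Wang \cite[\S2.3]{NW} revisit the odd case, also through coproducts, while
\cite{AAH2,ABDF,AP,BO} quote the result.
The shortest earlier method we know is that of skew derivations, which
Andruskiewitsch, Angiono, and Heckenberger apply to Jordan blocks in
\cite[\S3]{AAH1} and \cite[\S3.2]{AAH2}.
The latter treats eigenvalue $-1$ in odd characteristic, a case parallel to $p=2$ here.
Its main labor is to decide which powers of the second generator vanish.
One first derives commutation rules, then proves two auxiliary identities by
induction, and finally computes the derivatives of the even and the odd powers.

We avoid these steps by two observations about the generators $a$ and $b$.
First, every power of $b$ is a pure tensor, with factors $jb+\binom j2a$, so one sees
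at once whether it is zero.
Second, the path $a^{(j)}$ made of $j$ copies of $a$ is reached from $a^{(j-1)}$ by
multiplying by $a$, with coefficient $j$, or by commuting with $b$, with coefficient
$\binom j2$.
Both sequences therefore run until the first index $q$ at which $j$ and $\binom j2$
vanish together, and the products $a^{(i)}b^j$ with $i,j<q$ turn out to be a basis.

Several ingredients are borrowed.
The idea of computing with paths is that of \cite{CLW}, and our formula for $b^m$ is
the factored form of the sum of $m!$ terms in \cite[(3.7)]{CLW}; we prove it by a
one-line induction.
The identities $a^m=m!\,a^{(m)}$ and, for $p=2$, $aba=a^{(3)}$ are also found there.
For odd $p$, divided powers occur in the graded dual of the Jordan plane, studied by
Andruskiewitsch and Pe\~na Pollastri \cite[\S4]{AP}.
Our operator $\partial$ is one of the standard skew derivations, and its use to prove
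linear independence follows \cite{AAH2}; compare Gra\~na's freeness theorem \cite{Gr}.
What we add is the use of the paths $a^{(i)}$ in place of monomials, together with the
factorization of $b^m$, to obtain one proof for every $p$.

In Section~\ref{preliminaries} we recall the product of paths in a Hopf quiver
algebra, which is the only outside result the proof uses.
Section~\ref{main} contains the theorems and their proof.
In Section~\ref{signs} we insert signs to recover the dimension found in
\cite[\S3.2]{AAH2}.

\section{Hopf quivers and products of paths}\label{preliminaries}

Let $G=\langle g\rangle$ be a cyclic group of order $n$, and let $V$ be a right
module for $G$ over a field $\kk$. Write $\sigma v=v\cdot g$.
We make $V$ a Yetter--Drinfeld module by placing all of it in degree $g$.

The {\em Hopf quiver} $Q$ of $V$ has vertex set $G$, and an arrow $h\ot v$ from $h$
to $hg$ for each $h\in G$ and each $v$ in a fixed basis of $V$.
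We call $v$ the {\em label} of this arrow.
The span $\kk G\ot V$ of the arrows is a $\kk G$-bimodule:
\begin{equation}\label{actions}
   g\cdot(h\ot v)=gh\ot v,\qquad (h\ot v)\cdot g=hg\ot\sigma v .
\end{equation}
Let $\kk Q$ be the path coalgebra. Paths are read from right to left.

\begin{thm}[{Cibils--Rosso \cite[Thms.\ 3.3 and 3.8]{CR}}]\label{product}
The coalgebra $\kk Q$ is a pointed Hopf algebra, graded by length, with the following
product. Let $\alpha$ and $\beta$ be paths of lengths $r$ and $s$.
Choose $r$ out of $r+s$ positions for the arrows of $\alpha$, in order, and use the
other $s$ positions for those of $\beta$.
Pad each path to a sequence of length $r+s$ by putting in each vacant position the
vertex at which that path then stands.
Multiply the two sequences position by position using \eqref{actions}, and concatenate.
Then $\alpha\beta$ is the sum of the results over all choices of positions.
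(Two vertices multiply as in $G$.)
\end{thm}

We identify $v\in V$ with $1\ot v$, and take the same definition as \cite{CLW}.

\begin{defn}
The subalgebra of $\kk Q$ that $V$ generates is the {\em Nichols algebra} $\B(V)$.
The one that $V$ and $G$ generate is the {\em Radford biproduct} $\B(V)\#\kk G$.
\end{defn}

A path with source $1$ is determined by its labels.
Hence the span $P$ of these paths is $\bigoplus_{m\geq0}V^{\ot m}$ as a vector space.
We write its pure tensors as $[v_m,\dots,v_1]$.
More generally, square brackets will denote the concatenation of tensors, and
juxtaposition the product in $\kk Q$.
If one factor in Theorem~\ref{product} is a single arrow, the only choice is its
position $k+1$, where it meets the vertex $g^k$ of the other path.
The arrows to its left are multiplied by $g$, and those to its right by $1$.
So \eqref{actions} gives
\begin{align}
  v\,[v_m,\dots,v_1]&=\sum_{k=0}^m\,[v_m,\dots,v_{k+1},\,\sigma^kv,\,v_k,\dots,v_1],
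  \label{left}\\
  [v_m,\dots,v_1]\,v&=\sum_{k=0}^m\,[\sigma v_m,\dots,\sigma v_{k+1},\,v,\,v_k,\dots,v_1].
  \label{right}
\end{align}
In particular, $\B(V)\subseteq P$.
These are the usual rules for multiplying by a letter in a quantum shuffle
algebra \cite{Ro}.

\section{The restricted Jordan plane in every positive characteristic}\label{main}

From now on $\kk$ is any field of characteristic $p>0$, and $p$ divides $n$.
In this section $V$ has basis $\{a,b\}$, with $\sigma a=a$ and $\sigma b=a+b$.
Thus $\sigma^kb=b+ka$.
We write $T(V)=\kk\langle a,b\rangle$ for the free algebra.

\begin{thm}[{\cite[Thm.\ 3.1]{CLW}}]\label{char2}
If $p=2$, then
\[
  \B(V)\cong T(V)/\langle\, a^2,\ \ b^4,\ \ b^2a+ab^2+aba,\ \ abab+baba\,\rangle .
\]
The $16$ monomials $b^j,\ ab^j,\ bab^j,\ abab^j$ with $0\leq j\leq3$ form a basis.
\end{thm}

\begin{thm}[{\cite[Thm.\ 3.5]{CLW}}]\label{charp}
If $p>2$, then
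\[
  \B(V)\cong T(V)/\langle\, a^p,\ \ b^p,\ \ ba-ab-\tfrac12a^2\,\rangle .
\]
The $p^2$ monomials $a^ib^j$ with $0\leq i,j<p$ form a basis.
\end{thm}

Let $q$ be the least positive integer for which $q=\binom q2=0$ in $\kk$.
Then $q=4$ if $p=2$, and $q=p$ otherwise.
Denote by $\A(V)$ the quotient of $T(V)$ in the relevant theorem. We will show that
\begin{enumerate}
\item[(i)] the relations of $\A(V)$ hold in $\B(V)$;
\item[(ii)] the $q^2$ listed monomials span $\A(V)$;
\item[(iii)] $\dim\B(V)\geq q^2$.
\end{enumerate}
By (i) there is a surjection $\A(V)\to\B(V)$.
By (ii) and (iii) it is an isomorphism and the listed monomials are a basis.
We begin with the two observations of the introduction.

\begin{lemma}\label{powers}
Put $b_j=b+\sigma b+\dots+\sigma^{j-1}b=jb+\binom j2a$. For all $m\geq1$,
\[
   b^m=[b_m,\dots,b_2,b_1].
\]
Consequently $b^m=0$ if and only if $m\geq q$.
\end{lemma}

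\begin{proof}
It suffices to prove $b^m=[b_m,b^{m-1}]$, which is clear for $m=1$.
Assume it for $m$, and separate the term $k=m$ of \eqref{left} from the others:
\[
  b^{m+1}=b\,[b_m,b^{m-1}]=[\sigma^mb,\,b^m]+[b_m,\,b\,b^{m-1}]=[b_{m+1},b^m].
\]
A pure tensor vanishes exactly when one of its factors does, and $b_q$ is the first
$b_j$ to vanish.
\end{proof}

Let $a^{(i)}=[a,\dots,a]$ have length $i$, so that $a^{(0)}=1$ and $a^{(1)}=a$.
Put $\delta(x)=bx-xb$.

\begin{lemma}\label{divided}
For all $i\geq1$,
\[
   a\,a^{(i-1)}=i\,a^{(i)}\qquad\text{and}\qquad
   \delta(a^{(i-1)})=\binom i2a^{(i)} .
\]
Consequently $a^{(i)}\in\B(V)$ for $0\leq i<q$.
\end{lemma}

\begin{proof}
All $i$ terms of \eqref{left} for $a\,a^{(i-1)}$ equal $a^{(i)}$.
The $k$th term of $b\,a^{(i-1)}$ inserts $b+ka$ into $a^{(i-1)}$, and by
\eqref{right} the $k$th term of $a^{(i-1)}b$ inserts $b$ in the same place.
They differ by $k\,a^{(i)}$, and $\sum_{k=0}^{i-1}k=\binom i2$.
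The last claim follows by induction, since for $0<i<q$ at least one of $i$ and
$\binom i2$ is nonzero in $\kk$.
\end{proof}

\begin{proof}[Proof of (i)]
For every $p$, the lemmas give
\[
   b^q=0,\qquad a^p=p!\,a^{(p)}=0,\qquad ba-ab=a^{(2)} .
\]
If $p>2$, then $a^{(2)}=\frac12a^2$, and we are done.
If $p=2$, then $a^2=0$, so $aba=a\,a^{(2)}=a^{(3)}$. Therefore
\[
   b^2a+ab^2=\delta^2(a)=3a^{(3)}=aba,\qquad
   baba+abab=\delta(a^{(3)})=6a^{(4)}=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
Order the words of each length lexicographically, with $a<b$.
Each relation rewrites its largest word as a combination of smaller ones (or as zero).
So $\A(V)$ is spanned by the words that contain none of these largest words.

For $p>2$, the words that avoid $a^p$, $b^p$, and $ba$ are the $a^ib^j$ with $i,j<p$.
For $p=2$, write a word that avoids $a^2$, $b^4$, $b^2a$, and $baba$ as $ub^j$, where
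$u$ is empty or ends in $a$. Then $j\leq3$.
The letters of $u$ alternate, because $u$ avoids $a^2$ and $b^2a$.
As $u$ also avoids $baba$, it is one of $1$, $a$, $ba$, $aba$.
\end{proof}

\begin{proof}[Proof of (iii)]
By Lemma~\ref{divided}, the $q^2$ elements $a^{(i)}b^j$ with $0\leq i,j<q$ lie in
$\B(V)$. We show that they are linearly independent.
Let $\partial\colon P\to P$ be the linear map that erases a rightmost $a$:
\[
   \partial[w,a]=w,\qquad \partial[w,b]=0,\qquad \partial(1)=0\qquad(w\in P).
\]
Take $v=b$ in \eqref{right}.
The term $k=0$ has rightmost entry $b$, and if $m\geq1$ the other terms add up to
$\bigl[\,[v_m,\dots,v_2]\,b,\ v_1\bigr]$.
Hence $\partial(xb)=\partial(x)\,b$ for all $x\in P$.

A nontrivial dependence has the form $\sum_{i=0}^ra^{(i)}f_i(b)=0$, where the $f_i$ are
polynomials of degree less than $q$ and $f_r\neq0$.
Applying $\partial^r$ leaves $f_r(b)=0$.
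This is impossible, since $1,b,\dots,b^{q-1}$ have distinct degrees and are nonzero by
Lemma~\ref{powers}.
\end{proof}

Theorems~\ref{char2} and~\ref{charp} are now proved.
The Hopf algebras of \cite[Cors.\ 3.4 and 3.14]{CLW} follow.

\begin{cor}
The biproduct $\B(V)\#\kk G$ is a pointed Hopf algebra of dimension $q^2n$.
It is presented by the generators $a,b,g$, the relations of $\B(V)$, and
\[
   g^n=1,\qquad g^{-1}ag=a,\qquad g^{-1}bg=a+b .
\]
Here $g$ is grouplike, and $\Delta(v)=v\ot1+g\ot v$ for $v\in V$.
\end{cor}

\begin{proof}
The stated coproducts are those of a vertex and an arrow in $\kk Q$, and they force
$S(v)=-g^{-1}v$. So $V$ and $G$ generate a Hopf subalgebra, necessarily pointed.
By \eqref{actions} we have $vg=g\,\sigma(v)$.
Thus the displayed relations hold, and this subalgebra is $\sum_{h\in G}h\,\B(V)$.
The sum is direct, as $h\,\B(V)$ involves only paths with source $h$, so its dimension
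is $q^2n$.
The algebra with the stated presentation maps onto it, and has dimension at most
$q^2n$ by (ii).
\end{proof}

\begin{remark}
The proof shows that $\{a^{(i)}b^j\mid 0\leq i,j<q\}$ is a basis for every $p$.
For $p=2$ we have $a^{(2)}=ab+ba$ and $a^{(3)}=a\,a^{(2)}$, so this is the PBW basis
recorded in \cite[\S2.2]{ABDF}.
The prime $2$ is exceptional because it is the only prime $p$ that does not divide
$\binom p2$.
\end{remark}

\section{Signs}\label{signs}

This section is not needed for the theorems above.
It allows a direct comparison with the method of skew derivations, on the example to
which \cite{AAH2} applies that method: the restricted super Jordan plane.
Let $p$ be odd, let $2p$ divide $n$, and now set $\sigma a=-a$ and $\sigma b=-(a+b)$.

\begin{thm}[{cf.\ \cite[\S3.2]{AAH2}}]
The elements $a^{(i)}b^j$ with $0\leq i,j<2p$ form a basis of $\B(V)$.
In particular, $\dim\B(V)=4p^2$.
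\end{thm}

\begin{proof}
Now $\sigma^kb=(-1)^k(b+ka)$, so $j$ and $\binom j2$ are replaced by
\[
   s_j=\sum_{k=0}^{j-1}(-1)^k\qquad\text{and}\qquad t_j=\sum_{k=0}^{j-1}(-1)^kk .
\]
We have $s_{2m+1}=1$, $s_{2m}=0$, and $t_{2m}=-m$, so these first vanish together at
$j=2p$.
The proof of Lemma~\ref{powers} is unchanged, with $b_j=s_jb+t_ja$ and $q=2p$.
In the proof of Lemma~\ref{divided}, the $k$th terms of \eqref{left} and \eqref{right}
acquire the signs $(-1)^k$ and $(-1)^{i-1-k}$. Hence
\[
   a\,a^{(i-1)}=s_i\,a^{(i)},\qquad
   b\,a^{(i-1)}=(-1)^{i-1}a^{(i-1)}b+t_i\,a^{(i)} .
\]
As before, the stated elements lie in $\B(V)$, and the proof of (iii) shows that they
are independent.
Since $s_{2p}=t_{2p}=0$ and $b^{2p}=0$, the last display shows that their span is
stable under left multiplication by $a$ and $b$.
It contains $1$, so it is all of $\B(V)$.
\end{proof}

\end{document}
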